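\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\scr}{\mathscr}
\newcommand{\tO}{\widetilde O}

\begin{document}

\title[Detachments and Kotzig's problem]{Detachments and Kotzig's Problem for Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $1$-factorization of a hypergraph is connected if the union of every two of its factors is connected. For complete graphs these are the perfect $1$-factorizations, whose existence was conjectured by Kotzig. We prove the corresponding statement in every higher uniformity for all large orders: if $h\geq 3$ and $n\geq n_0(h)$, then the complete $h$-uniform hypergraph $K_n^h$ has a connected $1$-factorization if and only if $h$ divides $n$.

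For large $n$, this strengthens Baranyai's theorem and answers a question of Davies, Maenhaut and Mitchell. The proof builds a random amalgamation of the required factorization, corrects its multiplicities by flows, and then applies Bahmanian's detachment theorem.
\end{abstract}

\maketitle

\section{Introduction}

Informally, a $1$-factorization is connected if any two of its factors are enough to tie all the vertices together. The main result of this paper (Theorem \ref{main}) is that for each $h\geq 3$ and all large $n$, the complete $h$-uniform hypergraph $K_n^h$ has a connected $1$-factorization whenever it has a $1$-factor.

Let $V$ be a set of $n$ elements, where $h\mid n$. Baranyai \cite{Baranyai} proved that the $h$-subsets of $V$ can be arranged into $\binom{n-1}{h-1}$ partitions of $V$. Thus no $h$-subset is a member of two of the partitions. We show that one can also demand that \emph{no nonempty proper subset of $V$, of any size, is a union of members of two of the partitions}.

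For $h=2$ this is Kotzig's perfect $1$-factorization conjecture of 1963 \cite{Kotzig}. It is known when $n-1$ or $n/2$ is prime and for some sporadic orders; see \cite{CS} for an asymptotic relaxation. Davies, Maenhaut and Mitchell \cite{DMM} introduced connected $1$-factorizations for $h\geq 3$, and asked for which $h$ and $n$ they exist. They showed that every $1$-factorization of $K_n^h$ is connected if $n\in\{2h,3h\}$, and that this fails for every larger multiple of $h$. Maenhaut, Mitchell and Pusk\'as \cite{MMP} found connected $1$-factorizations for $h=3$ and $n=2^p+1$ with $p$ an odd prime. To our knowledge, this was the only infinite family known for any fixed $h\geq 3$. Our theorem leaves finitely many orders open for each $h\geq 3$. It says nothing about $h=2$.

A related line of work concerns the factors one at a time. Building on his detachment theorem \cite{Bah1}, Bahmanian \cite{Bah2,Bah3} answered a question of Katona by showing that the factors of degree at least $2$ in Baranyai's theorem can be made connected. For large $n$, decompositions into prescribed tight cycle factors are now also known; see \cite{FL}. Here there is instead a condition on every pair of factors. Randomness alone does not appear to be enough: among $\binom{n-1}{h-1}$ independent random $1$-factors, one expects of the order of $n^2$ pairs whose union has a component on $2h$ vertices.

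Our approach is to amalgamate only one vertex of a typical edge, and only within a block of polylogarithmic size. This creates enough multiplicity for the errors of a random construction to be corrected exactly. It also leaves the detachment too little freedom to disconnect a pair of factors. Several ingredients are borrowed. Avoiding small configurations during a random construction is the theme of \cite{DP,GJKKL,KSSS}. Exchanging two vertices between two edges to adjust multiplicities is a standard device, used for instance in \cite{FL}. Sorting networks were used to build linking structures in \cite{KLOP}.

Sections \ref{terms} and \ref{detach} set up the amalgamation. Section \ref{statement} contains the main theorem and the tools that we quote, and Section \ref{proof} contains the proof. Some consequences are collected in Section \ref{cor}.

\section{Terminology and precise definitions}\label{terms}

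As in \cite{Bah1}, $x\approx y$ means $\lfloor y\rfloor\leq x\leq\lceil y\rceil$. A hypergraph may have repeated edges, and an edge is a multiset of vertices. The degree $d(v)$ counts all occurrences of $v$ in edges, $m(U)$ is the number of edges equal to the multiset $U$, and $\scr G(i)$ is color class $i$ of an edge-colored hypergraph $\scr G$.

A \textit{$1$-factor} is a set of edges that partitions the vertex set, and a \textit{$1$-factorization} is a partition of the edge set into $1$-factors. A set of vertices is \textit{closed} in a $1$-factor if it is a union of edges of that factor. So the union of two $1$-factors is connected if and only if no nonempty proper set of vertices is closed in both.

From now on $h\geq 3$ is fixed, $n$ is a large multiple of $h$, $V$ is the vertex set of $K_n^h$, and $k=\binom{n-1}{h-1}$. Constants in $O$, $\Omega$ and $\Theta$ depend only on $h$, and $\tO$ allows a further factor $(\log n)^{O(1)}$. We put
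$$
L=\lceil\log_2 n\rceil^2,\quad r=L^{20},\quad q=r^{h+2},\quad j_0=\lfloor n/r^{h+1}\rfloor,\quad \delta=L^{-2},\quad \varepsilon=L^{-8}.
$$
Note that $n/q=o(j_0)$.

Partition $V$ into \textit{parts} $V_1,\dots,V_q$ with $|V_c|\approx n/q$. Partition each part into \textit{blocks} of sizes $r$ and $r+1$, so that each size accounts for at least a third of its blocks. Choose one vertex of each block as its \textit{representative}. The \textit{profile} of a set of vertices is the multiset of their blocks. The profile of a set of disjoint edges is the profile of their union.

The \textit{type} of an edge is the multiset of the indices of the parts containing its vertices. The set $E_\tau$ of edges of type $\tau$ has size $\Theta((n/q)^h)$. A type is \textit{plain} if its $h$ indices are distinct. All but a proportion $O(1/q)$ of the edges have plain type. We choose one index of each type as its \textit{leader}, in such a way that
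\begin{equation}\label{leader}
\text{for all $c\neq c'$, the index $c$ leads a proportion $\tfrac1h+o(1)$ of the plain types containing $c,c'$.}
\end{equation}
A random choice has this property, by Chernoff's bound.

The vertices of an edge that lie in the leading part are \textit{free} in that edge, and its other vertices are \textit{rigid}. The number of free vertices in an edge of type $\tau$ is denoted by $\mu=\mu(\tau)$. Let $f_c$ be the number of edges in which a given vertex of $V_c$ is free, and let $p_c=f_c/k$. By \eqref{leader}, $p_c=1/h+o(1)$.

Two edges belong to the same \textit{coarse cell} if they have the same type and their sets of free vertices have the same profile. They belong to the same \textit{fine cell} if they also have the same rigid vertices.

\begin{example}\textup{
Let $h=3$, $u\in V_1$, $v\in V_2$, and let $z$ lie in a block $B\subset V_3$. Suppose that $3$ leads the type $\{1,2,3\}$. The fine cell of $\{u,v,z\}$ consists of the $|B|$ edges $\{u,v,z'\}$ with $z'\in B$. Its coarse cell consists of all edges with one vertex in each of $V_1$, $V_2$ and $B$.
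}\end{example}

\section{Amalgamations and detachments}\label{detach}

A \textit{$g$-detachment} of a hypergraph $\scr F$ replaces each vertex $u$ by a set of $g(u)$ subvertices, and each occurrence of $u$ in an edge by one of these subvertices. Conversely, $\scr F$ is an \textit{amalgamation} of the resulting hypergraph. We use the following part of Bahmanian's theorem.

\begin{theorem}[{\cite[Theorem 4.1]{Bah1}}]\label{bah}
Let $\scr F$ be an edge-colored hypergraph, and let $g:V(\scr F)\to\mathbb N$ be such that no vertex $u$ occurs more than $g(u)$ times in an edge. Then $\scr F$ has a $g$-detachment $\scr G$ in which no edge repeats a vertex, and
\begin{itemize}
\item[\textup{(A1)}] $d_{\scr G(i)}(v)\approx d_{\scr F(i)}(u)/g(u)$ for each color $i$ and each subvertex $v$ of $u$;
\item[\textup{(A2)}] $m_{\scr G}(U_1\cup\dots\cup U_t)\approx m_{\scr F}(u_1^{m_1},\dots,u_t^{m_t})/\prod_{l=1}^t\binom{g(u_l)}{m_l}$ whenever $u_1,\dots,u_t$ are distinct and each $U_l$ is a set of $m_l$ subvertices of $u_l$.
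\end{itemize}
\end{theorem}

The next lemma shows that it is enough to use each fine cell the right number of times. A permutation of $V$ is \textit{local} if it maps each block to itself.

\begin{lemma}\label{reduce}
Let $M_1,\dots,M_k$ be $1$-factors of $K_n^h$ such that the set $\Lambda_i$ of free vertices of $M_i$ is a union of blocks for each $i$, and $\sum_i|M_i\cap C|=|C|$ for each fine cell $C$. Then there are local permutations $\gamma_i$, fixing all vertices outside $\Lambda_i$, with the following property. If $\varphi$ is any local permutation, and $\varphi_i$ agrees with $\varphi$ on $\Lambda_i$ and is the identity elsewhere, then the $1$-factors $\varphi_i\gamma_i(M_i)$ form a $1$-factorization of $K_n^h$.
\end{lemma}

\begin{proof}
Let the vertices of $\scr F$ be the elements of $V$ together with the blocks. For each $e\in M_i$, give $\scr F$ an edge of color $i$, obtained from $e$ by replacing each free vertex with its block. Apply Theorem \ref{bah} with $g(v)=1$ for $v\in V$ and $g(B)=|B|$ for each block $B$, and regard the subvertices of $B$ as copies of the vertices of $B$.

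In color $i$, the block $B$ has degree $|B|$ if $B\subset\Lambda_i$, and degree $0$ otherwise. By (A1), $\scr G(i)$ therefore arises from $M_i$ by replacing each free vertex $v$ with the copy of $\gamma_i(v)$, for some $\gamma_i$ as in the statement. A fine cell $C$ with $m_l$ free vertices in the block $B_l$ corresponds to one edge of $\scr F$, of multiplicity $|C|=\prod_l\binom{|B_l|}{m_l}$. By (A2), each choice of subvertices for this edge occurs exactly once in $\scr G$. So when the copy of each $v$ is replaced by $\varphi(v)$, every edge of $C$ is obtained exactly once.
\end{proof}

\section{Main Result}\label{statement}

\begin{theorem}\label{main}
For every $h\geq 3$ there exists $n_0$ such that the following holds. If $n\geq n_0$ and $h\mid n$, then $K_n^h$ has a $1$-factorization $\{F_1,\dots,F_k\}$ in which $F_i\cup F_j$ is connected for all $i\neq j$.
\end{theorem}

We use without comment the usual concentration bounds for independent trials, sampling without replacement and random permutations \cite{McD}, and the integrality and feasibility theorems for network flows \cite{Schrijver}. We also need three known lemmas. The first follows by running Batcher's sorting network, whose depth on at most $n$ inputs is at most $L$.

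\begin{lemma}[Batcher \cite{Batcher}]\label{sort}
On any set of at most $n$ points there are matchings $P_1,\dots,P_L$ such that every permutation of the set can be written as $\pi_L\cdots\pi_1$, where $\pi_l$ is the product of some of the transpositions given by $P_l$.
\end{lemma}

We call the graph $P_1\cup\dots\cup P_L$ a \textit{network}.

\begin{lemma}[Freedman \cite{Freedman}]\label{freed}
Let $X_1,\dots,X_k\in[0,b]$ be adapted to a filtration, and let $\mathbb E_i$ denote expectation given the history before step $i$. If always $\sum_i\mathbb E_iX_i^2\leq v$, then
$$\Pr\Big(\Big|\sum_i(X_i-\mathbb E_iX_i)\Big|\geq t\Big)\leq 2\exp\Big(-\frac{t^2}{2v+2bt}\Big).$$
If the $X_i$ are indicators and always $\sum_i\mathbb E_iX_i\geq\lambda$, then $\Pr(\sum_iX_i\leq\lambda/2)\leq e^{-\lambda/8}$.
\end{lemma}

For the third lemma, fix a partition of $V$ into classes of size at least $N$, and let $\pi$ be a uniformly random permutation preserving each class. A \textit{pattern} of size $t$ is an event $P=\{\pi(a_1)=v_1,\dots,\pi(a_t)=v_t\}$ of positive probability, with $a_1,\dots,a_t$ distinct. The $a_l$ are its \textit{positions} and the $v_l$ are its \textit{values}.

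Let $\Phi_P(\pi)$ be obtained from $\pi$ by exchanging, for $l=1,\dots,t$ in turn, the current value at $a_l$ with the value $v_l$. The permutation $\pi$ is determined by $\Phi_P(\pi)$ and the $t$ positions from which the values $v_l$ were fetched, and these data can be chosen independently. This gives the first two of the following facts, and the third is immediate.
\begin{itemize}
\item $\Phi_P(\pi)$ is uniformly distributed on $P$.
\item Given $\Phi_P(\pi)$, a position outside $P$ has been altered with probability at most $t/(N-t)$, if $t<N$.
\item Only the positions $a_l$ and $\pi^{-1}(v_l)$ can be altered.
\end{itemize}

\begin{lemma}[Lopsided local lemma \cite{ES,LS,HSS}]\label{lll}
Let $\scr B$ be a family of patterns with positive weights $y_P$, and let $\eta<1$. Suppose that the members of $\scr B$ with any given position have total weight at most $\eta$, and likewise for any given value. Suppose also that $\Pr(P)\leq y_P(1-\eta)^{2t}$ for each $P\in\scr B$, where $t$ is the size of $P$. Let $\scr E$ be the event that no member of $\scr B$ occurs. Then $\Pr(\scr E)\geq(1-\eta)^n$, and every pattern $P$ of size $t$ satisfies $\Pr(P\mid\scr E)\leq(1-\eta)^{-2t}\Pr(P)$.
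\end{lemma}

\begin{proof}
Call two patterns adjacent if they share a position or a value. A pattern not adjacent to $P$ that holds for $\pi$ also holds for $\Phi_P(\pi)$. Hence conditioning on the failure of any set of such patterns does not increase the probability of $P$. Moreover, the product of $1-y_{P'}$ over the $P'\in\scr B$ adjacent to $P$ is at least $(1-\eta)^{2t}$. The usual induction for the local lemma now shows that each $P'\in\scr B$ has probability at most $y_{P'}$, given the failure of any set of other members of $\scr B$. Both assertions follow by the chain rule.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Types and free vertices of the factors}
We first fix integers $x_i(\tau)$ and unions of blocks $\Lambda_i$ for $1\leq i\leq k$. An edge $e$ \textit{fits} $\Lambda_i$ if $e\cap\Lambda_i$ is its set of free vertices. A $1$-factor is \textit{$i$-admissible} if all its edges fit $\Lambda_i$ and exactly $x_i(\tau)$ of them have type $\tau$, for each $\tau$. The choice can be made so that:
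\begin{itemize}
\item[(B1)] $i$-admissible $1$-factors exist, $\sum_ix_i(\tau)=|E_\tau|$, and $x_i(\tau)=(1\pm n^{-1/3})|E_\tau|/k$;
\item[(B2)] each block of $V_c$ lies in exactly $f_c$ of the sets $\Lambda_i$;
\item[(B3)] if each of at most $2h$ distinct blocks is required to lie inside or outside $\Lambda_i$, then the proportion of indices $i$ meeting all the requirements is $1\pm n^{-1/4}$ times the product of the corresponding numbers $p_c$ or $1-p_c$;
\item[(B4)] $|\Lambda_i\cap\Lambda_j\cap V_c|\leq|\Lambda_i\cap V_c|/2$ for all $c$ and all $i\neq j$.
\end{itemize}

\begin{proof}
Take any $1$-factorization of $K_n^h$ \cite{Baranyai} and relabel its vertices at random. Let $x_i(\tau)$ count the edges of type $\tau$ in the $i$th factor. Its mean is $|E_\tau|/k=\Theta(n/q^h)$, and a transposition changes it by at most $2$. So we may fix a relabelling for which the numerical assertions in (B1) hold.

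Fix $c$, and let $\ell_i$ be the number of free vertices of the $i$th factor in $V_c$. Then $\sum_i\ell_i=f_c|V_c|$ and $\ell_i=(1\pm n^{-1/3})p_c|V_c|$. We shall arrange that $|\Lambda_i\cap V_c|=\ell_i$. Permuting the vertices within the parts then makes the $i$th factor $i$-admissible.

Let $V_c$ have $\alpha$ blocks of size $r$ and $\beta$ blocks of size $r+1$. We have $\sum_i\ell_i\equiv f_c\beta\pmod r$. So by rounding up or down we can choose integers $\beta_i\equiv\ell_i\pmod r$ with $|\beta_i-p_c\beta|\leq r$ and $\sum_i\beta_i=f_c\beta$. The integers $\alpha_i=(\ell_i-(r+1)\beta_i)/r$ satisfy $\sum_i\alpha_i=f_c\alpha$ and $\alpha_i=(1+O(n^{-1/3}))p_c\alpha$.

Independently for all $i$ and $c$, put $\alpha_i$ random small blocks and $\beta_i$ random large blocks of $V_c$ into $\Lambda_i$. With high probability, (B3) holds with error $O(n^{-1/3})$, (B4) holds with $2/5$ in place of $1/2$, and each block of $V_c$ is used $f_c\pm k^{0.6}$ times.

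While some block $B$ is used too often, some block $B'$ of the same size in the same part is used too seldom. Replace $B$ by $B'$ in a set $\Lambda_i$ that contains $B$ but not $B'$, and that has so far undergone fewer than $(\alpha+\beta)/L$ replacements in this part. Each block takes part in at most $k^{0.6}$ replacements. Hence $\Omega(k)$ sets contain $B$ but not $B'$, and at most $Lk^{0.6}$ have reached the limit, so the replacement is always possible. At the end (B2) holds, and the changes are too few to violate (B3) or (B4).
\end{proof}

The \textit{roles} for $i$ are the $2q$ sets $V_c\cap\Lambda_i$ and $V_c\setminus\Lambda_i$. Each has size $\Theta(n/q)$. Fix one $i$-admissible $1$-factor, and call its edges \textit{slots}. Its image $M$ under a uniformly random role-preserving permutation $\pi$ is a uniformly random $i$-admissible $1$-factor.

For a set $J$ of disjoint edges, the event $J\subset M$ is a disjoint union of at most $O(n/q^h)^{|J|}$ patterns of size $h|J|$. Since $N(N-1)\cdots(N-a+1)\geq(N/3)^a$, each has probability at most $O(q/n)^{h|J|}$. So there is $\rho=\Theta(n^{1-h})$ such that
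\begin{equation}\label{spread}
\Pr(J\subset M)\leq\rho^{|J|}\qquad\text{and}\qquad\Pr(J\subset M\mid P)\leq\rho^{|J\setminus A|},
\end{equation}
where $P$ is any of the patterns making up an event $A\subset M$ with $|A|\leq 2$. Also, two disjoint edges that fit $\Lambda_i$ both lie in $M$ with probability $\Omega(n^{2-2h})$.

\subsection{Inductive construction of $M_1,\dots,M_k$}
For each part, fix a network on its vertices and a network on its blocks. The edges of the former are \textit{fine candidates}. Each edge of the latter gives a \textit{coarse candidate}, namely the pair of representatives of its two blocks. Fine and coarse candidates are regarded as different objects even if they coincide as pairs. Every vertex lies in at most $2L$ candidates.

For an edge $e$ and a vertex $v\in e\cap V_c$, let $p(v)=p_c$ if $v$ is free in $e$, and $p(v)=1-p_c$ otherwise. Let $\theta(e)$ be the product of the $p(v)$ over the vertices of $e$, with one vertex omitted from each block that $e$ meets. Thus $\theta(e)=\Omega(1)$, and $\theta(e)=1$ unless $e$ has two vertices in one block. This factor will offset the fact that such edges fit more of the sets $\Lambda_i$.

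Suppose that $M_1,\dots,M_{i-1}$ have been chosen. Step $i$ has three stages.
\begin{enumerate}
\item Select each candidate independently with probability $\delta$. A selected candidate is a \textit{switch} of step $i$ if it meets no other selected candidate, and it lies inside $\Lambda_i$ (if coarse) or outside $\Lambda_i$ (if fine). We view switches as disjoint role-preserving transpositions.
\item \textit{Forbid} each edge $e$ independently with probability $1-\theta(e)$.
\item Choose $M_i$ uniformly among the $i$-admissible $1$-factors that contain no bad set, as defined below.
\end{enumerate}
A \textit{state} of $M_i$ is its image under the product of any set of switches of step $i$. All states are $i$-admissible. There are two kinds of \textit{bad set} at step $i$:
\begin{itemize}
\item a single forbidden edge;
\item a set $J$ of disjoint edges, with $2\leq|J|\leq j_0$, whose image under some product of switches of step $i$ has the same profile as a subset of a state of an earlier $M_l$.
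\end{itemize}
If $\sum_{l<i}|M_l\cap C|>2|C|$ for some fine cell $C$, then we use only bad sets of the first kind. We shall see that with high probability this never happens.

\subsection{Relations between $M_i$ and the earlier factors}
In this subsection we fix the earlier steps and the first two stages of step $i$. All estimates are uniform in these data.

\begin{lemma}\label{sparse}
For every edge $e$ and every vertex $v$,
$$\sum_{J\ni e,\ |J|\geq2}4^{|J|}\rho^{|J|-1}=\tO(1/n)\qquad\text{and}\qquad\sum_{J:\ v\in\bigcup J}4^{|J|}\rho^{|J|}=\tO(1/n),$$
where both sums run over bad sets.
\end{lemma}

\begin{proof}
The second estimate follows from the first, because $v$ lies in $k=O(1/\rho)$ edges, of which $\tO(n^{h-2})$ are forbidden. For the first we may assume that no fine cell $C$ has been used more than $2|C|$ times. So each edge lies in $\tO(1)$ earlier factors.

Call an edge of a state of $M_l$ a \textit{variant} for $l$. For each $l<i$ there are $O(n)$ variants, and $\tO(1)$ of them meet a given block. A given edge can be a variant of only $(2L+1)^h$ edges. Hence there are $\tO(n^{h-b})$ pairs consisting of an index $l<i$ and a variant for $l$ whose profile contains a given multiset of $b$ blocks.

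Let $e'$ be one of the at most $2^h$ images of $e$ under products of switches. Let $T_j$ count the $j$-subsets of earlier states whose profile contains that of $e'$.

If $j=2$, then either one of the two edges has the profile of $e'$, or one accounts for at least two entries of this profile and the other for at least one. Here we use $h\geq3$. Therefore
$$T_2=\tO(n)+\tO(n^{h-2})=\tO(n^{h-2}).$$
If $j\geq3$, consider just two entries of the profile of $e'$. They come from one edge or from two, so
$$T_j\leq\tO(n^{h-2})\binom{O(n)}{j-1}+\tO(k)\binom{O(n)}{j-2}\leq\tO(n^{h-2})\,O(n/j)^{j-1}.$$

Given $e'$ and the profile of the image of $J$, the number of choices for $J\setminus\{e\}$ is at most
$$\big(2(r+1)\big)^{h(j-1)}\frac{(h(j-1))!}{(j-1)!}\leq O(r^hj^{h-1})^{j-1}.$$
So the terms with $j=2$ contribute $\tO(n^{h-2}\rho)=\tO(1/n)$. For a constant $K=K(h)$, the other terms contribute at most
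$$\tO(n^{h-2})\sum_{j=3}^{j_0}\Big(Kr^h(j/n)^{h-2}\Big)^{j-1}.$$
The expression in brackets is at most $K/r\leq1/2$. Hence the sum is at most
$$\sum_{j\geq3}2^{3-j}\big(Kr^h(j/n)^{h-2}\big)^2=\tO(n^{4-2h}),$$
and these terms contribute $\tO(n^{2-h})=\tO(1/n)$.
\end{proof}

Let $N_i(\tau)$ be the number of edges of type $\tau$ that fit $\Lambda_i$. Call an edge \textit{available} if it fits $\Lambda_i$ and is not forbidden. The factor $M_i$ is well defined, and the following conditions hold:
\begin{itemize}
\item[(C1)] a uniformly random $i$-admissible $1$-factor contains no bad set with probability at least $\exp(-\tO(1))$;
\item[(C2)] $\Pr(e\in M_i)=(1\pm\tO(1/n))\,x_i(\tau)/N_i(\tau)$ for each available edge $e$ of type $\tau$, and $\Pr(e,f\in M_i)\leq2\rho^2$ for all edges $e\neq f$;
\item[(C3)] if $e$ is available, then $\Pr(e,f\in M_i)=\Omega(n^{2-2h})$ for all but $\tO(n^{h-2})$ of the available edges $f$ disjoint from $e$.
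\end{itemize}

\begin{proof}
Let $\scr B$ consist of the patterns making up the events $J\subset M$ with $J$ bad, and give such a pattern $P'$ the weight $2^{|J|}\Pr(P')$. By \eqref{spread} and Lemma \ref{sparse}, the total weight at each value is $\tO(1/n)$. So the total weights at the $n$ positions add up to $\tO(1)$. By symmetry among the $\Theta(n/q^h)$ slots of each type, the total weight at each position is also $\tO(1/n)$. Thus Lemma \ref{lll} applies with $\eta=\tO(1/n)$. This gives (C1) and the upper bounds in (C2).

For the lower bounds, let $A$ consist of one or two disjoint available edges, and let $P$ be one of the patterns making up $A\subset M$. Write $\Phi=\Phi_P$. Then
\begin{equation}\label{plant}
\frac{\Pr(P\mid\scr E)}{\Pr(P)}=\frac{\Pr(\Phi(\pi)\in\scr E)}{\Pr(\scr E)}\geq1-\Pr(\Phi(\pi)\notin\scr E\mid\pi\in\scr E).
\end{equation}
Suppose that $\pi\in\scr E$ and $\Phi(\pi)\notin\scr E$. Then $\Phi(\pi)$ satisfies some $P'\in\scr B$, belonging to a bad set $J$, and one of the positions of $P'$ has been altered.

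For fixed $P'$, this last event is determined by the values of $\pi$ at the positions of $P$ and $P'$, and by the preimages of the values of $P$. It is therefore a disjoint union of patterns of size at most $h|J|+4h$. By Lemma \ref{lll}, conditioning on $\scr E$ multiplies its probability by at most $2^{|J|}$. If $J\cap A=\varnothing$, then the altered position lies outside $P$, which costs a factor $O(|J|q/n)$ in the unconditioned probability. Hence
$$\Pr(\Phi(\pi)\notin\scr E\mid\pi\in\scr E)\leq\sum_{J\cap A\neq\varnothing}2^{|J|}\rho^{|J\setminus A|}+O(q/n)\sum_J|J|2^{|J|}\rho^{|J|}.$$
If $A=\{e\}$, this is $\tO(1/n)$ by Lemma \ref{sparse}. With \eqref{plant}, this proves (C2).

If $A=\{e,f\}$, the bound is $\tO(1/n)+Z(f)$, where $Z(f)=\sum_{J\supset\{e,f\}}2^{|J|}\rho^{|J|-2}$. Lemma \ref{sparse} gives $\sum_fZ(f)=\tO(1/(n\rho))=\tO(n^{h-2})$. So $Z(f)\leq1/2$ for all but $\tO(n^{h-2})$ edges $f$, which proves (C3).
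\end{proof}

\subsection{Properties of the whole sequence}
The following language lets us treat the coarse and fine levels together. A cell is specified by its \textit{parent} and a multiset of \textit{sites}, and it has a \textit{weight} $w$ that depends only on its level and type:
\begin{center}
\begin{tabular}{llll}
level & parent & sites & weight\\ \hline
coarse & its type & the blocks of its free vertices & $r^{\mu-1}(n/q)^{h-\mu}$\\
fine & its coarse cell & its rigid vertices & $r^\mu$
\end{tabular}
\end{center}
A coarse cell has $\Theta(rw)$ edges and $w\geq r^2$. A fine cell has $\Theta(w)$ edges and $w\geq r$.

A \textit{stub at $V_c$} is what remains of a cell when one of its sites in $V_c$ is deleted. It keeps the parent and the weight of the cell. If $y$ is such a stub and $s$ is a site in $V_c$ of the same level, then $y+s$ is a cell, except when the level is fine and $s$ already belongs to $y$.

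At either level, the stubs at $V_c$ have total weight $O(n^{h-1})$. Those of plain type all have the same weight, and by \eqref{leader} their total weight is $\Omega(n^{h-1})$. For these stubs $y+s$ is always a cell.

A switch $uu'$ of step $i$ is \textit{live} if $u$ and $u'$ lie in different edges of $M_i$, and these two edges meet no other switch of step $i$. Distinct live switches of a step act on disjoint pairs of edges.

Let $uu'$ be a candidate arising from the network edge $ss'$ in $V_c$. Let $Y$ be the set of stubs $y$ at $V_c$ for which both $y+s$ and $y+s'$ are cells. Define a digraph $D(s,s')$ on $Y$ as follows. Whenever $uu'$ is a live switch of some step, and the edges through $u$ and $u'$ lie in $y+s$ and $y'+s'$ respectively, add an arc from $y$ to $y'$.

With high probability, all of the following hold:
\begin{itemize}
\item[(D1)] $\big|\sum_i|M_i\cap C|-|C|\big|\leq\varepsilon w(C)/2$ for every coarse or fine cell $C$;
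\item[(D2)] no edge lies in more than $L$ of the factors $M_i$;
\item[(D3)] in every $D(s,s')$, each $S\subset Y$ sends $\Omega(\delta\min\{w(S),w(Y\setminus S)\})$ arcs to $Y\setminus S$.
\end{itemize}

\begin{proof}
Write $\Pr_i$ for probability given the history before step $i$. For an edge $e$ of type $\tau$, (B1) gives $N_i(\tau)=(1+O(n^{-1/3}))|E_\tau|\prod_{v\in e}p(v)$. By (B3), the edge $e$ fits $(1\pm n^{-1/4})\,k\,\theta(e)^{-1}\prod_{v\in e}p(v)$ of the sets $\Lambda_i$. At each step it escapes being forbidden with probability $\theta(e)$. So (B1) and (C2) show that, for every history,
$$\sum_i{\Pr}_i(e\in M_i)=1\pm n^{-1/5}.$$
Now (D2) follows from Lemma \ref{freed} and a union bound.

For (D1), let $X_i=|M_i\cap C|$. By (C2), $\sum_i\mathbb E_iX_i^2=O(|C|+\rho|C|^2)$. If $C$ is a fine cell with a rigid vertex, then $X_i\leq1$. Otherwise $|C|=\Omega(r^3)$, and $X_i\leq r+1$ because all edges of $C$ meet a common block. In both cases $X_i=O(\sqrt{|C|})$. By Lemma \ref{freed}, with probability $1-\exp(-\Omega(L))$,
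$$\Big|\sum_iX_i-|C|\Big|\leq L\sqrt{|C|}+2n^{-1/5}|C|=O(Lr^{-1/2}w(C))\leq\varepsilon w(C)/2.$$
There are at most $2n^h$ cells, so (D1) follows.

For (D3), suppose that $w(S)\leq w(Y\setminus S)$; the other case is symmetric. Then $w(Y\setminus S)=\Omega(n^{h-1})$. For $y\in Y$, the cell $y+s$ has $\Theta(w(y))$ edges that contain $u$ but not $u'$, and similarly for $y+s'$. Consider the pairs $(e,f)$ such that
\begin{itemize}
\item $e$ lies in $y+s$ for some $y\in S$, and contains $u$ but not $u'$;
\item $f$ lies in $y'+s'$ for some $y'\in Y\setminus S$, contains $u'$, and has no other vertex in a block met by $e$.
\end{itemize}
There are $\Theta(w(S))$ choices for $e$, and then $\Omega(n^{h-1})$ choices for $f$. The only block that $e$ and $f$ can both meet lies in $V_c$, and the vertices of $V_c$ are free in both edges or rigid in both. So by (B3), both edges fit $\Lambda_i$ for $\Omega(k)$ indices $i$.

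At such a step, with probability $\Omega(\delta)$, the candidate $uu'$ is selected, no other candidate meeting $e\cup f$ is selected, and neither edge is forbidden. If then $e,f\in M_i$, we obtain an arc from $S$ to $Y\setminus S$. Within one step, these events are disjoint for different pairs $(e,f)$. By (C3), the conditional probabilities of obtaining such an arc add up, over all steps, to at least
$$\Omega(n^{2-2h})\,k\,w(S)\big(\Omega(\delta n^{h-1})-\tO(n^{h-2})\big)=\Omega(\delta w(S)).$$
By Lemma \ref{freed}, the assertion fails for $S$ with probability at most $\exp(-\Omega(\delta r|S|))$. There are at most $n^{ht}$ sets $S$ of size $t$, there are $\tO(n)$ candidates, and $\delta r=L^{18}$. A union bound proves (D3).
\end{proof}

If (D1) holds, no fine cell $C$ is ever used more than $2|C|$ times. So bad sets of both kinds were avoided at every step.

\subsection{Correcting the multiplicities}
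\begin{lemma}\label{correct}
If \textup{(D1)--(D3)} hold, then there are states $M_i^*$ of the $M_i$ such that $\sum_i|M_i^*\cap C|=|C|$ for every fine cell $C$.
\end{lemma}

\begin{proof}
We apply some of the live switches, first coarse ones and then fine ones. At the level being treated, let $\Delta(C)$ be $|C|$ minus the number of times that the cell $C$ is currently used. We claim that live switches of this level can reduce $\Delta$ to zero, provided that
\begin{itemize}
\item[(i)] $|\Delta(C)|\leq\varepsilon w(C)$ for each $C$;
\item[(ii)] $\Delta$ has sum zero over the cells with any given parent;
\item[(iii)] for each site $s$, the sum of $\Delta(C)$ times the multiplicity of $s$ in $C$ is zero.
\end{itemize}
Orient the network edges arbitrarily. Let $[C]$ be the indicator vector of the cell $C$, and for a network edge $ss'$ put $\partial(y;s,s')=[y+s']-[y+s]$. We prove the claim in three steps.

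\smallskip
\textit{Step 1. There are integers $g(y;s,s')$ of size $O(\varepsilon Lw(y))$ with}
\begin{equation}\label{flow}
\Delta=\sum_{ss'}\sum_yg(y;s,s')\,\partial(y;s,s').
\end{equation}
Consider the cells with one given parent, and let $w$ be their weight. Represent them by ordered tuples of sites, listed in order of their parts. Share $\Delta(C)$ equally among the tuples representing $C$, and call the resulting vector $\Delta'$. At the coarse level, let a group $G$ permute the blocks in each coordinate independently. At the fine level, let $G$ permute the vertices of each part independently. In either case $G$ is transitive on the tuples. So by (ii), $\Delta'$ is the average of $\Delta'-\pi\Delta'$ over $\pi\in G$.

Write $\pi=\pi_L\cdots\pi_1$ by applying Lemma \ref{sort} in each factor of $G$. Then $\Delta'-\pi\Delta'=\sum_l(\Delta_l-\pi_l\Delta_l)$, where the entries of $\Delta_l=\pi_{l-1}\cdots\pi_1\Delta'$ have size at most $\varepsilon w$.

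We can pass from the cell of a tuple $T$ to that of $\pi_lT$ by at most $h$ moves, each changing one site along a network edge. At the fine level we move only those vertices whose images lie outside $T$, so all the intermediate sets are cells. For fixed $\pi_l$, each move is used by $O(1)$ tuples, since $T$ can be recovered, up to order, from the current cell and the sites already moved. This gives a real solution of \eqref{flow} with coefficients $O(\varepsilon Lw)$. Equation \eqref{flow} describes a flow with integer demands, and $\varepsilon Lw\geq1$. So there is an integer solution with the same bound.

\smallskip
\textit{Step 2. We can also arrange that $\sum_yg(y;s,s')=0$ for every network edge $ss'$.}

Fix a part $V_c$, and put $\sigma(s,s')=\sum_yg(y;s,s')$. By (iii) and \eqref{flow}, $\sigma$ is an integer circulation on its network. Its entries have size $O(\varepsilon Ln^{h-1})$. Let $t$ be the number of stubs of plain type at $V_c$. By repeated rounding, $\sigma$ is a sum of $t$ integer circulations $\sigma_y$, one for each such stub $y$, with $\sigma_y(s,s')\approx\sigma(s,s')/t$. These entries have size $O(\varepsilon Lw(y))$. Since $\sigma_y$ is a circulation, $\sum_{ss'}\sigma_y(s,s')\partial(y;s,s')=0$. So we may subtract $\sigma_y(s,s')$ from $g(y;s,s')$ without affecting \eqref{flow}.

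\smallskip
\textit{Step 3. The switches realize $g$.}

Fix $ss'$. By Step 2, the sum of $g(y;s,s')$ over any $S\subset Y$ is $O(\varepsilon L\min\{w(S),w(Y\setminus S)\})$. As $\varepsilon L=o(\delta)$, (D3) shows that this sum is at most the number of arcs leaving $S$. So $D(s,s')$ has a subdigraph in which outdegree minus indegree is $g(y;s,s')$ at each $y$.

Applying the switch that gave an arc from $y$ to $y'$ changes the vector of cell counts by $\partial(y;s,s')-\partial(y';s,s')$. Live switches do not interfere with each other. So applying the switches of all these subdigraphs changes the counts by exactly $\Delta$. This proves the claim.

\smallskip
At the coarse level, (i), (ii) and (iii) follow from (D1), (B1) and (B2) respectively. So the counts of all coarse cells can be made correct.

We now check the fine level. An edge that has left or entered a fine cell $C$ has a representative among its free vertices. There are $O(|C|/r)$ such edges in $C$, and each can have come from $O(L)$ edges. By (D2), the count of $C$ has changed by $O(L^2|C|/r)\leq\varepsilon w(C)/2$. With (D1), this gives (i). Condition (ii) holds because the coarse counts are correct. Condition (iii) holds by (B2), since each vertex of $V_c$ is rigid in exactly $k-f_c$ of the current factors. A second application of the claim completes the proof.
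\end{proof}

\subsection{Every two factors have a connected union}
When (D1)--(D3) hold, apply Lemma \ref{reduce} to $M_1^*,\dots,M_k^*$. Take $\varphi$ to be a uniformly random local permutation, independent of everything so far. Then the factors $F_i=\varphi_i\gamma_i(M_i^*)$ form a $1$-factorization of $K_n^h$. If (D1)--(D3) do not all hold, put $M_i^*=M_i$ and $\gamma_i=\mathrm{id}$, so that all the random variables below are still defined.

Fix $i<j$. If $F_i\cup F_j$ is disconnected, then some set $U$ with $0<|U|\leq n/2$ is closed in both factors. When (D1)--(D3) hold, we have $|U|\neq h$ because the factors have no common edge. Nor can we have $2h\leq|U|\leq hj_0$: local permutations preserve profiles, so $M_j$ would contain a bad set. It therefore suffices to prove that
\begin{equation}\label{goal}
\Pr\big(\text{some $U$ with $hj_0<|U|\leq n/2$ is closed in both $F_i$ and $F_j$}\big)=o(k^{-2}).
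\end{equation}

We have no control over the detachment on $\Lambda_i\cap\Lambda_j$, so we work on $W=V\setminus(\Lambda_i\cap\Lambda_j)$. Call an $i$-admissible $1$-factor \textit{typical} if, for every plain type, at least a quarter of its edges of that type lie inside $W$. Let $\scr R_i$ be the partition of $W$ into its intersections with the roles for $i$. For $X\subset W$ and an integer $u$, put
$$Q_i(X,u)=\sum_{|U|=u,\ U\cap W=X}\Pr(M\text{ is typical and $U$ is closed in }M),$$
where $M$ is a uniformly random $i$-admissible $1$-factor. We make the same definitions with $i$ and $j$ interchanged.

\begin{lemma}\label{large}
If $hj_0<u\leq n/2$, then $\sum_{X\subset W}Q_i(X,u)^2\leq e^{-\Omega(u)}$, and likewise for $j$.
\end{lemma}

\begin{proof}
For $R\in\scr R_i$ put $u_R=|X\cap R|$ and $a_R=u_R/|R|$, and let $\Pi(X)=\prod_R\binom{|R|}{u_R}$. We have $\sum_X\Pi(X)^{-1}\leq(n+1)^{2q}=e^{o(u)}$. So it is enough to prove that
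\begin{equation}\label{Qbound}
Q_i(X,u)\leq e^{-\Omega(u)}\,\Pi(X)^{-1/2}.
\end{equation}
We may assume that $Q_i(X,u)>0$. All but $O(n/q)=o(u)$ edges of $M$ have plain type, and such an edge has $h-1$ vertices outside $\Lambda_i$. Therefore
\begin{equation}\label{sides}
|X\setminus\Lambda_i|\geq u/2\qquad\text{and}\qquad|V\setminus(X\cup\Lambda_i)|\geq n/4.
\end{equation}

Recall that $M$ is the image of the slots under $\pi$. Call a position \textit{visible} if $\pi$ maps it into $W$. The set of visible positions determines whether $M$ is typical. Condition on such a set for which it is. The visible positions of each role are then mapped to the corresponding $R\in\scr R_i$ by independent uniform bijections.

Let $T$ be the number of sets of slots that contain exactly $u_R$ visible positions corresponding to $R$, for every $R$. The visible positions of such a set are mapped onto $X$ with probability $1/\Pi(X)$. So the conditional contribution to $Q_i(X,u)$ is at most $T/\Pi(X)$.

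Give each visible position $z$ the number $a_z=a_R$ of its role. For each slot $e$ put
$$b_e=\prod_z\sqrt{a_z}+\prod_z\sqrt{1-a_z},$$
where $z$ runs over the visible positions of $e$. Expand $\prod_eb_e$ as a sum over sets of slots. Each of the $T$ sets contributes
$$\prod_R\big(a_R^{u_R}(1-a_R)^{|R|-u_R}\big)^{1/2}\geq(n+1)^{-q}\,\Pi(X)^{-1/2},$$
because $u_R$ is a most likely value of the binomial distribution with parameters $|R|$ and $a_R$. (Here $0^0=1$.) Hence
\begin{equation}\label{Tbound}
T/\Pi(X)\leq(n+1)^q\,\Pi(X)^{-1/2}\prod_eb_e.
\end{equation}

We have $b_e\leq2$ for the $o(u)$ slots that are not of plain type. A slot of plain type has at least $h-1\geq2$ visible positions, so $b_e\leq1$ by the Cauchy--Schwarz inequality. Now suppose that all $h$ positions of such a slot are visible, and let $\bar a$ be the mean of their numbers. By the inequality of arithmetic and geometric means, and since $h\geq3$,
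$$b_e\leq\bar a^{3/2}+(1-\bar a)^{3/2}\leq1-\frac{\bar a(1-\bar a)}4\leq\exp\Big(-\frac1{4h^2}\sum_{c\neq c'}a_c(1-a_{c'})\Big).$$
Here $c$ and $c'$ run over the indices of the type other than its leader, and $a_c$ stands for $a_{V_c\setminus\Lambda_i}$.

By \eqref{leader}, any two indices both occur as non-leaders in $\Omega(q^{h-2})$ plain types. As $M$ is typical, each of these types has $\Omega(n/q^h)$ completely visible slots. Thus
$$\prod_eb_e\leq\exp\Big(o(u)-\Omega(n/q^2)\sum_{c=1}^qa_c\sum_{c'\neq c}(1-a_{c'})\Big).$$
By \eqref{sides}, $\sum_ca_c=\Omega(uq/n)$, and the inner sum is $\Omega(q)$ for every $c$. So $\prod_eb_e\leq e^{-\Omega(u)}$. Together with \eqref{Tbound}, this proves \eqref{Qbound}.
\end{proof}

We now prove \eqref{goal}. Let $\psi_i$ agree with $\varphi_i\gamma_i$ on $\Lambda_i\setminus\Lambda_j$ and be the identity elsewhere. Define $\psi_j$ in the same way from $\varphi_j\gamma_j$ on $\Lambda_j\setminus\Lambda_i$. These two sets consist of different blocks, and $\varphi$ is uniform. Hence the distribution of $(\psi_i,\psi_j)$ is the same whatever $\gamma_i$ and $\gamma_j$ are. This pair is therefore independent of the factors $M_l$ and their switches, and we condition on it.

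Suppose that $U$ is as in \eqref{goal}. Then $U_i=\psi_i(\varphi_i\gamma_i)^{-1}(U)$ is closed in the image under $\psi_i$ of a state of $M_i$. Similarly we obtain $U_j$. Both sets have size $u=|U|$, and $U_i\cap W=U_j\cap W=U\cap W$. We bound the probability that there are any two such sets, for any states of $M_i$ and $M_j$.

This event depends only on $M_i$, $M_j$ and the switches of steps $i$ and $j$. By (C1), at the cost of a factor $\exp(\tO(1))$, we may replace $M_i$ and $M_j$ by uniformly random admissible $1$-factors, independent of each other and of the switches.

By (B4), a proportion at least $1/2-1/r$ of the vertices of each role $V_c\cap\Lambda_i$ lie in $W$ and are not representatives. These vertices are moved by no switch of step $i$. So with probability $1-\exp(-\Omega(n/q^h))$, all states of $M_i$ are typical, and hence so are their images under $\psi_i$. The same holds for $j$.

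Fix a set $U_i$ of size $u$. Only the switches that meet $\psi_i^{-1}(U_i)$ affect whether $U_i$ is closed in the image of a state. At most $2Lu$ candidates meet this set. So the expected number of sets of such switches is at most $(1+\delta)^{2Lu}\leq e^{2u/L}$. For each fixed set of switches, the image of the resulting state under $\psi_i$ is a uniformly random $i$-admissible $1$-factor. The same argument applies independently to $j$. Consequently, the probability in \eqref{goal} is at most
$$\exp(\tO(1))\Big(e^{-\Omega(n/q^h)}+\sum_{hj_0<u\leq n/2}e^{4u/L}\sum_{X\subset W}Q_i(X,u)Q_j(X,u)\Big).$$
By Lemma \ref{large} and the Cauchy--Schwarz inequality, the inner sum is at most $e^{-\Omega(u)}$. Both $n/q^h$ and $j_0$ are at least $n/(\log n)^{O(1)}$, so \eqref{goal} follows.

A union bound over the pairs $i<j$ now shows that, with high probability, $\{F_1,\dots,F_k\}$ is a connected $1$-factorization. This proves Theorem \ref{main}. \qed

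\section{Corollaries}\label{cor}

In this section $h\geq3$, and $n$ is sufficiently large in terms of $h$. A hypergraph is \textit{$s$-edge-connected} if every nonempty proper set $U$ of vertices is crossed by at least $s$ edges, that is, by edges meeting both $U$ and its complement. An $s$-regular hypergraph cannot be more than $s$-edge-connected.

\begin{theorem}\label{edgeconn}
If $h\mid n$, then $K_n^h$ has a $1$-factorization in which, for every $s\geq2$, the union of any $s$ factors is $s$-edge-connected.
\end{theorem}

\begin{proof}
Take a connected $1$-factorization and a nonempty proper set $U\subset V$. If $h\nmid|U|$, then every factor has an edge crossing $U$. If $h\mid|U|$, then no factor has exactly one such edge, and at most one factor has none. In this case any $s$ factors have at least $2(s-1)\geq s$ crossing edges.
\end{proof}

In particular, one $1$-factorization serves for all degree sequences. If $r_1+\dots+r_t=k$ and each $r_i\geq2$, then \emph{every} way of grouping its factors into classes of sizes $r_1,\dots,r_t$ gives a factorization of $K_n^h$ into $r_i$-regular, $r_i$-edge-connected factors.

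We next turn to a non-uniform hypergraph of the kind considered in the Berge--Johnson problem \cite{Bah1}. Let $K_n^{h-1,h}$ have as edges all subsets of size $h-1$ or $h$ of an $n$-set.

\begin{theorem}
If $h\mid n+1$, then $K_n^{h-1,h}$ has a connected $1$-factorization.
\end{theorem}

\begin{proof}
Take a connected $1$-factorization of $K_{n+1}^h$, and remove one vertex $\infty$ from all the edges containing it. This gives a $1$-factorization of $K_n^{h-1,h}$. For two of the original factors $F$ and $F'$, form a bipartite multigraph on $F\cup F'$ in which each vertex of $K_{n+1}^h$ joins the two sets containing it. This multigraph is connected and $h$-regular. It is a union of $h\geq 2$ edge-disjoint perfect matchings, so it has no bridge. Hence it stays connected when the edge $\infty$ is removed.
\end{proof}

A \textit{Kempe change} in a $1$-factorization interchanges the edges of two factors within one component of their union.

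\begin{theorem}
If $h\mid n$, then $K_n^h$ has two $1$-factorizations that cannot be transformed into each other by Kempe changes and permutations of the vertices.
\end{theorem}

\begin{proof}
In a connected $1$-factorization, a Kempe change only interchanges the names of two factors. So both operations preserve the property of being connected, and both are reversible. Theorem \ref{main} gives a $1$-factorization with this property, and \cite{DMM} gives one without it.
\end{proof}

\end{document}
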